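\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\qint}[1]{(#1)_q}
\newcommand{\tbin}[2]{\genfrac[]{0pt}{}{#1}{#2}_t}
\newcommand{\kly}{\mathcal{K}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\wc}{\mathcal{W}_r}
\newcommand{\Tr}{\mathrm{Tr}_q}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\hj}{\hat{\jmath}}

\begin{document}

\title{Remixed Eulerian numbers of finite reflection groups}
\author{Claude}
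\date{Autonomous unpublished manuscript}

\begin{abstract}
The remixed Eulerian numbers of Nadeau and Tewari $q$-deform Postnikov's mixed Eulerian numbers of type $A$, and are known to be symmetric and unimodal polynomials. We extend this theorem to every finite root system, crystallographic or not, and determine the degree and valuation of the resulting polynomials. The proof is uniform. It rests on an identity that expresses the inverse of the quantum Cartan matrix through the intersection cohomology of Schubert varieties, so that unimodality follows from the hard Lefschetz theorem. In type $A$ we also show that unimodality survives division by a larger product of $q$-factorials than in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is a $q$-deformation of the mixed Eulerian numbers of an arbitrary finite root system. We begin with Postnikov's definition of these numbers by volumes.

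Let $\Phi$ be a finite root system, not necessarily crystallographic, spanning a Euclidean space $V$ of dimension $r$. Let $W$ be its reflection group and $N$ the number of positive roots. Write $\alpha_i$, $s_i$, $\omega_i$ for the simple roots, simple reflections and fundamental weights, where $i\in[r]=\{1,\dots,r\}$. Normalize volume so that the simple roots span a parallelepiped of volume $1$. For $\mu_1,\dots,\mu_r\geq0$, the convex hull of the $W$-orbit of $\sum_i\mu_i\omega_i$ has volume
\begin{equation}\label{eq:volume}
\vol_\Phi(\mu)=\sum_{c\in\wc}A^\Phi_c\;\frac{\mu_1^{c_1}\cdots\mu_r^{c_r}}{c_1!\cdots c_r!},
\end{equation}
where $\wc$ is the set of $r$-tuples of nonnegative integers with sum $r$. The $A_c^\Phi$ are the \emph{mixed $\Phi$-Eulerian numbers} \cite[\S18]{Pos09}.

In type $A_r$, Nadeau and Tewari \cite{NT21,NT22} deformed these numbers to polynomials $A_c(q)$, the \emph{remixed Eulerian numbers}. Their definition can be replaced by one that makes sense for every $\Phi$. Let $H=\bigoplus_dH_d$ be the coinvariant algebra, the quotient of $\mathrm{Sym}(V)$ by the ideal generated by the $W$-invariants without constant term. Polynomials act on $H$ by multiplication, and the divided differences $\partial_if=(f-s_if)/\alpha_i$ act on it as well. For an operator $X$ on $H$ that preserves degrees, put $\Tr(X)=\sum_dq^d\,\mathrm{tr}(X|H_d)$.

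\begin{definition}\label{def:main}
For $c\in\wc$, the \emph{remixed $\Phi$-Eulerian number} is the polynomial
\[
A_c^\Phi(q)=\Tr\big(\partial_r\cdots\partial_1\circ\omega_1^{c_1}\cdots\omega_r^{c_r}\big).
\]
\end{definition}

The numbering of the simple roots is arbitrary, so $\gamma=s_r\cdots s_1$ can be any Coxeter element. In type $A_r$ with the usual numbering we recover $A_c(q)$; see Remark~\ref{rem:typeA}.

Two pieces of notation are needed for the main result. For $J\subseteq[r]$, let $W_J(q)$ be the length generating function of the parabolic subgroup $W_J$. Let $\chi_J(q)=\det(1-q\gamma_J)$, where $\gamma_J$ is a Coxeter element of $W_J$ acting on the span of the $\alpha_j$, $j\in J$. Set
\[
F_J(q)=W_J(q)/\chi_J(q).
\]
In type $A$ this is the product of the $q$-factorials of the sizes of the maximal intervals of $J$.

Next, if $\Phi$ is irreducible then its Coxeter graph $\Gamma$ is a tree on $[r]$. For an edge $e=\{k,l\}$ with $k<l$, let $U_e$ be the vertex set of the component of $\Gamma-e$ that contains $k$, and set
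\[
h_e(c)=\sum_{i\in U_e}(c_i-1).
\]
We write $x^+=\max(x,0)$ and $\supp(c)=\{i: c_i>0\}$.

\begin{theorem}\label{th:main}
Let $\Phi$ be an irreducible finite root system and let $c\in\wc$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{it1} $A_c^\Phi(1)=A_c^\Phi$.
\item\label{it2} $A^\Phi_{(1,\dots,1)}(q)=F_{[r]}(q)$.
\item\label{it3} $A_c^\Phi(q)$ has valuation $\sum_e(-h_e(c))^+$ and degree $N-r-\sum_eh_e(c)^+$.
\item\label{it4} The coefficients of $A_c^\Phi(q)$ are nonnegative, symmetric and unimodal.
\item\label{it5} The quotient $\tilde A_c^\Phi(q)=A_c^\Phi(q)/F_{\supp(c)}(q)$ is a polynomial, and its coefficients are also nonnegative, symmetric and unimodal.
\item\label{it6} If $\Phi$ is crystallographic, then each of $A_c^\Phi(q)$ and $\tilde A_c^\Phi(q)$ is a sum of polynomials
\[
q^m\sum_d\dim IH^{2d}(X)\,q^d
\]
with a common center of symmetry, where each $X$ is a product of Schubert varieties. In particular the coefficients are integers.
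\end{enumerate}
\end{theorem}

Items \ref{it1} and \ref{it2} are proved in Section~\ref{sec:alternative}, and the others in Section~\ref{sec:degree}. In type $A$, items \ref{it3}--\ref{it5} are the results of \cite[\S5]{NT22}. In that type we can divide further.

\begin{theorem}\label{th:layers}
Let $\Phi$ be of type $A_r$ and $c\in\wc$. For $k\geq1$ put $L_k=\{i:c_i\geq k\}$. Then $A_c(q)/\prod_{k\geq1}F_{L_k}(q)$ is a polynomial with nonnegative, symmetric and unimodal coefficients.
\end{theorem}

The theorem of \cite{NT22} divides by the factor $F_{L_1}(q)$ only.

Earlier work goes in two directions. For $q=1$ and any Weyl group, the numbers $A_c^\Phi$ are governed by an algebra of Klyachko \cite{Kly85}. They have been computed through Peterson Schubert calculus by Horiguchi \cite{Hor21}, using the Monk rule of Drellich \cite{Dre15}, and from the inverse Cartan matrix by Gui, Jia, Yu, Zhang and Zhu \cite{GJYZZ}. For general $q$, the work that we know of concerns type $A$. Haglund \cite{Hag98} proved unimodality for the $q$-hit numbers, which form a subfamily. Gaudin \cite{Gau24} found formulas for further subfamilies. Katz and Kutler \cite{KK23} related the $A_c(q)$ to projective geometries, and R.~Liu \cite{Liu26} realized the $q$-Klyachko algebra on a Deligne--Lusztig variety and on a toric orbifold.

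We keep the strategy of \cite{NT22}, which is to find a recurrence whose coefficients are symmetric and unimodal. In type $A$ these coefficients are products of a $q$-integer and a Gaussian binomial coefficient. In general they are rational functions that involve the inverse of the quantum Cartan matrix, and even their polynomiality needs proof. The main step, Theorem~\ref{th:rigid}, identifies them with positive combinations of intersection cohomology Poincar\'e polynomials. It uses Lusztig's description of the subregular cell \cite{Lus83}. It was suggested by the formula of Baine \cite{Bai24}, in which the same Poincar\'e polynomials give the coefficients of the Jones--Wenzl idempotent. The use of hard Lefschetz on Schubert varieties and flag varieties to prove unimodality goes back to Stanley \cite{Sta80}.

\subsection*{Outline of the article}
In \S\ref{sec:alternative} we describe $A_c^\Phi(q)$ by a Klyachko algebra and by a recurrence. The coefficients of the recurrence are interpreted in \S\ref{sec:rigid}. We finish the proof of Theorem~\ref{th:main} in \S\ref{sec:degree} and prove Theorem~\ref{th:layers} in \S\ref{sec:typeA}. In \S\ref{sec:remarks} we record the limits of these results and what remains open.

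\section{Alternative descriptions of remixed $\Phi$-Eulerian numbers}\label{sec:alternative}

In this section and the next, $\Phi$ may be reducible, so $\Gamma$ is a forest. Let $m_{ik}$ be the order of $s_is_k$. Put $a_{ii}=0$ and, for $i\neq k$,
\begin{equation}\label{eq:a}
a_{ik}=-\langle\alpha_i,\alpha_k^\vee\rangle=2\cos(\pi/m_{ik})\,\frac{|\alpha_i|}{|\alpha_k|}.
\end{equation}
Thus $\alpha_i=2\omega_i-\sum_ka_{ik}\omega_k$. We write $q=t^2$ and
\[
\qint{n}=1+q+\dots+q^{n-1},\qquad [n]_t=\frac{t^n-t^{-n}}{t-t^{-1}}.
\]

The \emph{quantum Cartan matrix} is $C=[2]_t\,\mathrm{Id}-(a_{ik})$. For $J\subseteq[r]$, let $C_J$ be its principal submatrix on $J$ and let $\Delta_J=\det C_J$. This is a monic polynomial in $[2]_t$, hence nonzero, and $\chi_J(q)=t^{|J|}\Delta_J$ by a classical formula of Coxeter \cite{Cox51}. Let $\Phi_J$ be the subsystem with simple roots $\alpha_j$, $j\in J$, and $N_J$ its number of positive roots. Set
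\[
\pi_J=t^{-N_J}W_J(t^2),\qquad \nu_J=\pi_J/\Delta_J,
\]
so that $F_J(q)=t^{N_J-|J|}\nu_J$. We abbreviate $[r]\setminus\{j\}$ to $\hj$.

\subsection{Coefficients in a Klyachko algebra}

Let $\kly_\Phi$ be the commutative $\bR(t)$-algebra with generators $v_1,\dots,v_r$ and relations
\[
v_iE_i=0\quad(i\in[r]),\qquad\text{where } E_i=\sum_kC_{ik}v_k .
\]
Write $v_J=\prod_{j\in J}v_j$, $E_J=\prod_{j\in J}E_j$ and $p_J=v_J/\nu_J$. For $j\in K\subseteq[r]$ define
\begin{equation}\label{eq:M}
M^K_{ij}=\frac{\pi_K}{\pi_{K\setminus j}}\,(C_K^{-1})_{ij}\quad\text{if } i\in K,
\end{equation}
and $M^K_{ij}=0$ if $i\notin K$. We omit the superscript when $K=[r]$. The following Monk rule is known for $t=1$ \cite{Dre15,GJYZZ} and for type $A$ \cite[\S3]{NT21}.

\begin{proposition}\label{prop:monk}
The $p_J$, $J\subseteq[r]$, form a basis of $\kly_\Phi$, and
\begin{equation}\label{eq:monk}
v_i\,p_J=\sum_{j\notin J}M^{J\cup j}_{ij}\,p_{J\cup j}.
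\end{equation}
Moreover $E_{[r]}=\pi_{[r]}\,p_{[r]}$.
\end{proposition}

\begin{proof}
For $j\notin J$ and $K=J\cup j$, Cramer's rule gives $(C_K^{-1})_{jj}=\Delta_J/\Delta_K$. Hence $M^K_{jj}=\nu_K/\nu_J$, which is \eqref{eq:monk} for $i\notin J$.

Suppose $i\in J$. The relations $v_JE_k=0$ for $k\in J$ read
\[
\sum_{l\in J}C_{kl}\,v_lv_J=\sum_{j\notin J}a_{kj}\,v_{J\cup j}.
\]
So $v_iv_J=\sum_{j\notin J}g_j\,v_{J\cup j}$ with $g_j=\sum_{k\in J}(C_J^{-1})_{ik}a_{kj}$. Fix $j$ and put $K=J\cup j$, $G=C_K^{-1}$. For $k\in J$, the $(k,j)$ entry of $C_KG=\mathrm{Id}$ gives $\sum_{l\in J}C_{kl}G_{lj}=a_{kj}G_{jj}$. Thus $G_{ij}=g_jG_{jj}$, and so $g_j\nu_K/\nu_J=g_jM^K_{jj}=M^K_{ij}$. This proves \eqref{eq:monk}.

It follows that the $p_J$ span $\kly_\Phi$. A finite-dimensional algebra cut out by $r$ quadrics in $r$ variables is a complete intersection of dimension $2^r$, so they form a basis.

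Finally, let $j\in J$ and $I=[r]\setminus J$. Since $E_I$ annihilates $v_l$ for $l\in I$, we have
\[
E_Iv_j=E_I\sum_{k\in J}(C_J^{-1})_{jk}E_k.
\]
Multiplication by $v_{J\setminus j}$ kills the terms with $k\neq j$, and leaves $\Delta_JE_Iv_J=\Delta_{J\setminus j}E_{I\cup j}v_{J\setminus j}$. Iterating from $J=[r]$ down to $J=\emptyset$ gives $\Delta_{[r]}v_{[r]}=E_{[r]}$.
\end{proof}

For $c\in\wc$, define $B^\Phi_c\in\bR(t)$ by
\[
v_1^{c_1}\cdots v_r^{c_r}=B_c^\Phi\;p_{[r]}.
\]

\subsection{Comparison with the trace}

Since $\Gamma$ is a forest, there are integers $\eta_1,\dots,\eta_r$ with $\eta_l=\eta_k+1$ for every edge $\{k,l\}$ with $k<l$.

\begin{proposition}\label{prop:trace}
We have $A_c^\Phi(q)=t^{\,N-r+\sum_i\eta_i(c_i-1)}\,B_c^\Phi$. If $\Phi$ is irreducible, the exponent equals $N-r-\sum_eh_e(c)$.
\end{proposition}

\begin{proof}
For $J\subseteq[r]$, let $\partial_J$ be the product of the $\partial_j$, $j\in J$, with indices decreasing from left to right. For a form $f$ of degree $|J|$ put $\tau_J(f)=\Tr(\partial_J\circ f)$, and extend $\tau_J$ linearly over $\bR(t)$. If an operator $X$ lowers degrees by one and $\lambda\in V$, then $\mathrm{tr}(\lambda X|H_{d+1})=\mathrm{tr}(X\lambda|H_d)$. Therefore
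\begin{equation}\label{eq:cyclic}
\Tr(\lambda X)=q\,\Tr(X\lambda).
\end{equation}

The operator $\omega_i$ commutes with $\partial_k$ for $k\neq i$. So if $i\notin J$ and $f$ has degree $|J|-1$, then $\omega_i$ commutes with $X=\partial_J\circ f$, and \eqref{eq:cyclic} forces
\begin{equation}\label{eq:vanish}
\tau_J(\omega_if)=0.
\end{equation}

Now let $i\in J$. As $s_i\omega_i=-\omega_i+\sum_ka_{ik}\omega_k$, the Leibniz rule gives the operator identity
\[
\partial_i\omega_i+\omega_i\partial_i-\sum_ka_{ik}\omega_k\partial_i=1.
\]
Multiply it on the left by the factors of $\partial_J$ of index greater than $i$, and on the right by those of index less than $i$. Moving each weight to one end, we get
\[
\Big(\omega_i-\sum_{k<i}a_{ik}\omega_k\Big)\partial_J+\partial_J\Big(\omega_i-\sum_{k>i}a_{ik}\omega_k\Big)=\partial_{J\setminus i}.
\]
Compose with a form $f$ of degree $|J|-1$ and apply \eqref{eq:cyclic}. The result is
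\begin{equation}\label{eq:D}
\tau_J(D_if)=\tau_{J\setminus i}(f),\qquad D_i=(1+q)\omega_i-q\sum_{k<i}a_{ik}\omega_k-\sum_{k>i}a_{ik}\omega_k .
\end{equation}
By \eqref{eq:vanish} and \eqref{eq:D}, the functional $\tau=\tau_{[r]}$ vanishes on the multiples of each $\omega_iD_i$. By \eqref{eq:D} again, $\tau(D_1\cdots D_r)=\Tr(1)=W_{[r]}(q)$.

Substitute $\omega_i=t^{\eta_i}v_i$. Then $D_i=t^{\eta_i+1}E_i$, so $\tau$ descends to the degree $r$ part of $\kly_\Phi$. Proposition~\ref{prop:monk} gives
\[
t^N\pi_{[r]}=\tau(D_1\cdots D_r)=t^{\,r+\sum_i\eta_i}\,\pi_{[r]}\,\tau(p_{[r]}).
\]
Since $A_c^\Phi(q)=t^{\sum_i\eta_ic_i}B_c^\Phi\,\tau(p_{[r]})$, the first claim follows. If $\Gamma$ is a tree, then $\eta_i+\#\{e:i\in U_e\}$ does not depend on $i$. As $\sum_i(c_i-1)=0$, we get $\sum_i\eta_i(c_i-1)=-\sum_eh_e(c)$.
\end{proof}

In particular, a change of Coxeter element only multiplies $A_c^\Phi(q)$ by a power of $q$. Taking $c=(1,\dots,1)$, for which $B_c^\Phi=\nu_{[r]}$, proves Theorem~\ref{th:main}\ref{it2}.

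\begin{remark}\label{rem:typeA}
In type $A_r$ we have $F_{[r]}(q)=\qint{r}!$, and $\omega_iD_i=0$ is the relation $(q+1)\omega_i^2=q\,\omega_i\omega_{i-1}+\omega_i\omega_{i+1}$. This initial value and these relations characterize the $A_c(q)$ \cite[\S2.2]{NT22}. Hence $A_c^\Phi(q)=A_c(q)$.
\end{remark}

\subsection{Recurrence relation and volumes}

Setting $v_k=0$ for $k\notin J$ defines a map $\kly_\Phi\to\kly_{\Phi_J}$. It sends $p_I$ to $p_I$ if $I\subseteq J$, and to $0$ otherwise. So the coefficient of $p_J$ in a monomial of degree $|J|$ can be computed in $\kly_{\Phi_J}$.

Choose $i$ with $c_i>0$, and let $c'$ be obtained from $c$ by lowering $c_i$ by one. Expanding $\prod_kv_k^{c'_k}$ in the $p_{\hj}$ and applying \eqref{eq:monk}, we find
\begin{equation}\label{eq:rec}
B_c^\Phi=\sum_{j\,:\,c'_j=0}M_{ij}\;B^{\Phi_{\hj}}_{c'},
\end{equation}
where the $j$th entry of $c'$ is dropped. In rank $0$ the value is $1$.

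\begin{proof}[Proof of Theorem~\ref{th:main}\ref{it1}]
We recall Postnikov's recurrence \cite[\S18]{Pos09}. Let $\xi_j$ be the coordinate along $\alpha_j$ in the basis of simple roots, and let $\lambda=\sum_i\mu_i\omega_i$ with all $\mu_i>0$. The convex hull of $W\lambda$ is given by the inequalities $\xi_j(wx)\leq\xi_j(\lambda)$ for $w\in W$ and $j\in[r]$. Each $j$ accounts for $|W|/|W_{\hj}|$ facets, all congruent to the polytope of $\Phi_{\hj}$ with parameters $(\mu_k)_{k\neq j}$. As $\mu_i$ grows, these facets move outward at rate $\xi_j(\omega_i)$, which is the value of $(C^{-1})_{ij}$ at $t=1$. Hence
\[
\frac{\partial\,\vol_\Phi}{\partial\mu_i}=\sum_jM_{ij}\big|_{t=1}\,\vol_{\Phi_{\hj}}.
\]
Comparing coefficients in \eqref{eq:volume} shows that the $A_c^\Phi$ satisfy \eqref{eq:rec} at $t=1$. We conclude by induction on $r$ and Proposition~\ref{prop:trace}.
\end{proof}

\begin{remark}
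For crystallographic $\Phi$, computing the trace in the Schubert basis of $H=H^*(G/B)$ gives
\[
A_c^\Phi(q)=\sum_{u\,:\,\ell(u\gamma)=\ell(u)+r}q^{\ell(u)}\int_{X^u\cap X_{u\gamma}}\omega_1^{c_1}\cdots\omega_r^{c_r}.
\]
This extends the description of $q$-volumes by Richardson varieties in \cite[\S6.3]{NT22}. For prime powers $q$, such sums give the classes of Deligne--Lusztig varieties \cite{Kim20}. The formula explains nonnegativity for Weyl groups, but not symmetry or unimodality.
\end{remark}

\section{Interpretation via rigid words}\label{sec:rigid}

Let $\cone$ be the set of nonnegative real combinations of the $[n]_t$, $n\geq1$. Equivalently, it consists of the Laurent polynomials $\sum_dz_dt^d$ with $z_d=z_{-d}$ and $z_d\geq z_{d+2}$ for all $d\geq0$. It is closed under sums. It is closed under products too, since $[m]_t[n]_t=\sum_{k=1}^{\min(m,n)}[m+n+1-2k]_t$. The aim of this section is to show that $M^K_{ij}\in\cone$.

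\subsection{The Kazhdan--Lusztig basis}

Consider the Hecke algebra of $W$, with standard basis $T_w$ and quadratic relations $(T_s-q)(T_s+1)=0$. Its Kazhdan--Lusztig basis is
\[
b_w=t^{-\ell(w)}\sum_{z\leq w}P_{z,w}(q)\,T_z.
\]
For $z<w$, let $\mu(z,w)$ be the coefficient of $q^{(\ell(w)-\ell(z)-1)/2}$ in $P_{z,w}$. Let $w_0$ be the longest element of $W$. We use three facts from \cite[\S2.3 and Corollary 3.2]{KL79}, in which $s$ is a simple reflection.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $sw>w$, then $b_sb_w=b_{sw}+\sum_{z<w,\;sz<z}\mu(z,w)\,b_z$.
\item\label{K2} If $z<w$, $sw<w$ and $sz>z$, then $\mu(z,w)$ is $1$ if $w=sz$ and is $0$ otherwise.
\item\label{K3} If $z<w$, then $\mu(w_0w,w_0z)=\mu(z,w)$.
\end{enumerate}

Let $\varepsilon$ be the algebra homomorphism with $\varepsilon(T_w)=q^{\ell(w)}$. Then $\varepsilon(b_s)=[2]_t$ and $\varepsilon(b_{w_0})=\pi_{[r]}$. If $ws_k<w$ for all $k\in J$, put
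\[
\IP_J(w)=\varepsilon(b_w)/\pi_J .
\]
The only deep result that we need is the following form of hard Lefschetz.

\begin{theorem}[\cite{KL80,BBD,EW14,Pat22}]\label{th:HL}
If $ws_k<w$ for all $k\in J$, then $\IP_J(w)$ lies in $\cone$, has integer coefficients, and has degree $\ell(w)-N_J$. If $W$ is a Weyl group, then
\[
\IP_J(w)=\sum_d\dim IH^{2d}(X)\,t^{2d-\dim X}
\]
for the Schubert variety $X=\overline{BwP_J}/P_J$.
\end{theorem}

For Weyl groups, the displayed formula comes from \cite{KL80}, and hard Lefschetz for intersection cohomology is in \cite{BBD}. In general, $\IP_J(w)$ is the graded dimension of an indecomposable singular Soergel module. Hard Lefschetz for these modules is due to Elias and Williamson \cite{EW14} for $J=\emptyset$, and to Patimo \cite{Pat22} for all $J$.

\subsection{Rigid words}

Call $x\neq1$ in $W$ \emph{rigid} if it has a single reduced word, and identify $x$ with that word. By Tits' solution of the word problem \cite[Theorem 3.3.1]{BB05}, a nonempty word is rigid exactly when it has no factor $ii$ and no alternating factor $iki\cdots$ of length $m_{ik}$. In particular, a rigid word is a walk in $\Gamma$. The first letter of a rigid word is its only left descent, and the last letter is its only right descent.

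Let $\mathcal R_{ij}$ be the set of rigid words with first letter $i$ and last letter $j$. Fix $j$ and put $\mathcal T_j=\bigcup_i\mathcal R_{ij}$. For $x,y\in\mathcal T_j$, write $x\sim y$ if one is obtained from the other by deleting the first letter. This makes $\mathcal T_j$ a tree with root $s_j$. These trees are the left cells studied in \cite[\S3]{Lus83}. Set
\[
\phi(x)=\varepsilon(b_{w_0x}).
\]

\begin{lemma}\label{lem:harmonic}
For $x\in\mathcal T_j$, the quantity $[2]_t\,\phi(x)-\sum_{y\sim x}\phi(y)$ equals $\pi_{[r]}$ if $x=s_j$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Let $k$ be the first letter of $x$. Apply \ref{K1} with $w=w_0x$ and $s=w_0s_kw_0$, so that $sw=w_0s_kx>w$. Writing $z=w_0y$, and using \ref{K3} and $\varepsilon$, we get
\begin{equation}\label{eq:phi}
[2]_t\,\phi(x)=\phi(s_kx)+\sum_{y>x,\;s_ky>y}\mu(x,y)\,\phi(y).
\end{equation}
Any $y$ in the sum has a left descent $i\neq k$, and $i$ is not a left descent of $x$. By \ref{K2}, $\mu(x,y)$ is $1$ if $y=s_ix$ and is $0$ otherwise. So the sum runs over the elements $s_ix$, $i\neq k$, that do not have $k$ as a left descent.

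These are exactly the rigid ones. Indeed, if $s_ix$ is rigid then $i$ is its only left descent. If it is not rigid, then its word begins with the alternating factor $ik\cdots$ of length $m_{ik}$, and a braid move shows that $k$ is a left descent.

The sum in \eqref{eq:phi} thus runs over the children of $x$ in $\mathcal T_j$. The remaining term $\phi(s_kx)$ belongs to the parent of $x$, unless $x=s_j$, when it is $\phi(1)=\pi_{[r]}$.
\end{proof}

To pass from the tree $\mathcal T_j$ to $\Gamma$ we need weights. A \emph{run} of a rigid word is a maximal factor that uses exactly two letters. A run in the letters $k,l$ has some length $n$ with $2\leq n<m_{kl}$, and we give it the positive weight $\sin(n\pi/m_{kl})/\sin(\pi/m_{kl})$. For $x\in\mathcal R_{ij}$, define
\[
\kappa(x)=\frac{|\alpha_i|}{|\alpha_j|}\times(\text{product of the weights of the runs of }x).
\]
Thus $\kappa(x)>0$ and $\kappa(s_j)=1$.

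\begin{lemma}\label{lem:kappa}
For $x\in\mathcal R_{kj}$ and any $i$, we have
\[
\sum_{y\in\mathcal R_{ij},\;y\sim x}\kappa(y)=a_{ik}\,\kappa(x).
\]
If $\Phi$ is crystallographic, every $\kappa(x)$ is an integer.
\end{lemma}

\begin{proof}
Both sides vanish if $i=k$. Let $i\neq k$ and $\theta=\pi/m_{ik}$. Let $n$ be the length of the longest prefix of $x$ that uses no letters other than $k$ and $i$, so $1\leq n<m_{ik}$. Write $\kappa(x)=\rho\,|\alpha_k|\sin(n\theta)$.

There are two candidates for $y$. The element $s_ix$ occurs exactly when $n+1<m_{ik}$, and then it has weight $\rho\,|\alpha_i|\sin((n+1)\theta)$. The element $s_kx$ occurs exactly when $n\geq2$, and then it has weight $\rho\,|\alpha_i|\sin((n-1)\theta)$. Each of these expressions vanishes when its candidate does not occur. Their sum is $2\cos\theta\cdot\rho\,|\alpha_i|\sin(n\theta)$, which is $a_{ik}\kappa(x)$ by \eqref{eq:a}.

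In particular, the weight of a child $s_ix$ is either $a_{ik}\kappa(x)$ or $a_{ik}\kappa(x)-\kappa(s_kx)$. Integrality follows by induction on length.
\end{proof}

\subsection{A positive formula for $M_{ij}$}

If $x\in\mathcal T_j$, then $w_0xs_k<w_0x$ for all $k\neq j$. So $\IP_{\hj}(w_0x)$ is defined.

\begin{theorem}\label{th:rigid}
For all $i,j\in[r]$,
\[
M_{ij}=\frac{\pi_{[r]}}{\pi_{\hj}}\,(C^{-1})_{ij}=\sum_{x\in\mathcal R_{ij}}\kappa(x)\,\IP_{\hj}(w_0x).
\]
Consequently $M_{ij}\in\cone$. If $i$ and $j$ lie in the same component of $\Gamma$, then $M_{ij}$ has degree $N-N_{\hj}-1-\dist(i,j)$. Otherwise it is zero.
\end{theorem}

\begin{proof}
Fix $j$ and put $f_i=\sum_{x\in\mathcal R_{ij}}\kappa(x)\phi(x)$. By Lemma~\ref{lem:kappa},
\[
\sum_ka_{ik}f_k=\sum_{x\in\mathcal T_j}\phi(x)\sum_{y\in\mathcal R_{ij},\;y\sim x}\kappa(y)=\sum_{y\in\mathcal R_{ij}}\kappa(y)\sum_{x\sim y}\phi(x).
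\]
Lemma~\ref{lem:harmonic} now gives
\[
\sum_kC_{ik}f_k=\sum_{y\in\mathcal R_{ij}}\kappa(y)\Big([2]_t\,\phi(y)-\sum_{x\sim y}\phi(x)\Big)=\delta_{ij}\,\pi_{[r]}.
\]
Hence $f_i=\pi_{[r]}(C^{-1})_{ij}$, and division by $\pi_{\hj}$ gives the formula.

By Theorem~\ref{th:HL}, the term indexed by $x$ lies in $\cone$ and has degree $N-\ell(x)-N_{\hj}$. Elements of $\mathcal R_{ij}$ are walks from $i$ to $j$. The shortest such walk, when it exists, is rigid and has $\dist(i,j)+1$ letters. This gives the degree.
\end{proof}

Applying the theorem to $\Phi_K$ shows that $M^K_{ij}\in\cone$ for every $K$.

\begin{example}
In type $G_2$ with $\alpha_1$ short, $\mathcal R_{12}=\{12,\,1212\}$ and both words have weight $1$. The theorem reads
\[
\frac{[6]_t}{t^2-1+t^{-2}}=[4]_t+[2]_t.
\]
If $\Phi$ is simply laced and irreducible, then $\mathcal R_{ij}$ consists of a single path, of weight $1$. The theorem then computes the intersection cohomology of one Schubert variety. For the Schubert divisor of the $57$-dimensional variety $E_8/P_8$, it gives the Poincar\'e polynomial
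\[
\frac{\qint{15}\qint{18}\qint{20}\qint{24}}{\qint{5}\qint{6}\qint{9}} .
\]
\end{example}

\section{Degree, symmetry, unimodality}\label{sec:degree}

By \eqref{eq:rec} and Theorem~\ref{th:rigid}, $B_c^\Phi\in\cone$ for all $\Phi$ and $c$. For $U\subseteq[r]$, write $c(U)=\sum_{i\in U}c_i$.

If $\Phi$ is reducible, then $\kly_\Phi$ is the tensor product of the algebras of its components. So $B_c^\Phi$ vanishes unless $c(K)=|K|$ for each component $K$ of $\Gamma$, and in that case it is the product of the values on the components. From now on $\Phi$ is irreducible.

\subsection{Degree and valuation}

Put $\|c\|=\sum_e|h_e(c)|$. Note that $|h_e(c)|=\big|c(U)-|U|\big|$ for either of the two sides $U$ of the edge $e$.

\begin{proposition}\label{prop:degree}
The Laurent polynomial $B_c^\Phi$ is nonzero and has degree $N-r-\|c\|$.
\end{proposition}

\begin{proof}
We use induction on $r$, with $i$ and $c'$ as in \eqref{eq:rec}. Call $j$ \emph{good} if $c'(K)=|K|$ for every component $K$ of $\Gamma-j$. Since $c'$ has sum $r-1$, this forces $c'_j=0$. By induction and Theorem~\ref{th:rigid}, the nonzero terms of \eqref{eq:rec} are those with $j$ good.

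For such a $j$, let $c^j\in\wc$ be obtained from $c'$ by raising the $j$th entry to $1$. Then $h_e(c^j)=0$ for the edges at $j$, and $\|c^j\|$ is the sum of the $\|c'|_K\|$ over the components $K$ of $\Gamma-j$. So the $j$th term has degree
\[
\big(N-N_{\hj}-1-\dist(i,j)\big)+\big(N_{\hj}-(r-1)-\|c^j\|\big)=N-r-\dist(i,j)-\|c^j\|.
\]
The numbers $h_e(c)$ and $h_e(c^j)$ differ by $1$ on the path from $i$ to $j$, and agree elsewhere. Hence $\|c\|\leq\dist(i,j)+\|c^j\|$. There is no cancellation in \eqref{eq:rec}, so it suffices to find a good $j$ for which equality holds.

For each edge, the integers $c'(U)-|U|$ on its two sides add up to $-1$, so exactly one of them is negative. Orient the edge toward that side. Start at $i$ and follow arrows until a vertex $j$ with no outgoing arrow is reached. Every component $K$ of $\Gamma-j$ then has $c'(K)\geq|K|$. As $c'$ has sum $r-1$, all of these are equalities, and $j$ is good.

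Let $e$ be an edge of the path just followed, and $U$ its side containing $i$. Then $c^j(U)=c'(U)\geq|U|$ and $c(U)=c^j(U)+1$. So $|h_e(c)|=|h_e(c^j)|+1$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{it3}]
As $B_c^\Phi\in\cone$, its extreme exponents are $\pm(N-r-\|c\|)$. By Proposition~\ref{prop:trace}, the extreme exponents of $t$ in $A_c^\Phi(t^2)$ are
\[
\sum_e\big(|h_e(c)|-h_e(c)\big)\quad\text{and}\quad 2(N-r)-\sum_e\big(|h_e(c)|+h_e(c)\big).
\]
Dividing by $2$ gives the claim.
\end{proof}

\subsection{Symmetry and unimodality}

The next statement treats $A_c^\Phi(q)$ and its quotients together.

\begin{lemma}\label{lem:quotient}
Let $J_1,\dots,J_n\subseteq[r]$, and suppose that $B_c^\Phi/(\nu_{J_1}\cdots\nu_{J_n})\in\cone$. Then $Q(q)=A_c^\Phi(q)/(F_{J_1}(q)\cdots F_{J_n}(q))$ is a polynomial with nonnegative, symmetric and unimodal coefficients.
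\end{lemma}

\begin{proof}
By Proposition~\ref{prop:trace}, $Q(t^2)\in t^m\cone$ for some integer $m$. So the rational function $Q$ is a Laurent polynomial in $q$. It has no pole at $0$, because $F_J(0)=1$. The description of $\cone$ by inequalities shows that the coefficients of $Q$ are nonnegative, and are symmetric and unimodal about $m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{it4}--\ref{it6}]
Let $J$ be either $\emptyset$ or $\supp(c)$. Then $v_1^{c_1}\cdots v_r^{c_r}/\nu_J$ is the product of $p_J$ with $r-|J|$ generators $v_i$. Apply \eqref{eq:monk} once for each of these generators. This writes $B_c^\Phi/\nu_J$ as a sum of products of coefficients $M^K_{ij}$, so it lies in $\cone$ by Theorem~\ref{th:rigid}. Lemma~\ref{lem:quotient} gives \ref{it4} and \ref{it5}.

If $\Phi$ is crystallographic, the weights $\kappa(x)$ are positive integers. By Theorems~\ref{th:HL} and~\ref{th:rigid} and the K\"unneth formula, $B_c^\Phi/\nu_J$ is then a sum of terms $\sum_d\dim IH^{2d}(X)\,t^{2d-\dim X}$, with each $X$ a product of Schubert varieties. Multiplying by a single power of $t$ gives $A_c^\Phi(q)/F_J(q)$. Since nothing cancels, each term becomes a polynomial in $q$. This proves \ref{it6}.
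\end{proof}

\begin{example}\label{ex:F4}
Take type $F_4$ with the usual numbering, $\alpha_1$ and $\alpha_2$ being long, and let $c=(0,2,2,0)$. Here $\nu_{23}=[2]_t^2$, and \eqref{eq:monk} gives
\begin{gather*}
v_2\,p_{23}=[2]_t[3]_t\,p_{123}+2\,[3]_t\,p_{234},\\
v_3\,p_{123}=\frac{[3]_t[6]_t[8]_t}{[2]_t}\,p_{1234},\qquad v_3\,p_{234}=[6]_t[8]_t\,p_{1234}.
\end{gather*}
Therefore
\[
A^{\Phi}_{(0,2,2,0)}(q)=q\,\qint{2}^2\,\qint{3}\qint{6}\qint{8}\,(1+3q+q^2).
\]
The three values $h_e(c)$ are $-1,0,1$, and $N-r=20$. This agrees with the valuation $1$ and the degree $19$.
\end{example}

\section{A finer divisibility in type $A$}\label{sec:typeA}

Let $\Phi$ be of type $A_r$ with the usual numbering. Write $[x,y]=\{x,\dots,y\}$, and set $p_K=0$ if $K\not\subseteq[r]$. An interval $K$ of size $n$ has $\Delta_K=[n+1]_t$ and $\nu_K=[1]_t\cdots[n]_t$. For $x\leq y$ and $i\in[r]$ with $x-1\leq i\leq y+1$, the rule \eqref{eq:monk} becomes
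\begin{equation}\label{eq:monkA}
v_i\,p_{[x,y]}=[y+1-i]_t\,p_{[x-1,y]}+[i-x+1]_t\,p_{[x,y+1]}.
\end{equation}

Let $\tbin{n}{k}$ be the binomial coefficient formed from the $[n]_t$. It lies in $\cone$, by Theorem~\ref{th:HL} for a Grassmannian. At $t=1$, the next formula is a case of one due to Goldin and Gorbutt \cite{GG22}.

\begin{proposition}\label{prop:pieri}
Let $I=[a,a+k-1]$ and $J=[x,y]$ be subintervals of $[r]$, with $k\geq0$, $x\leq y$ and $x\leq a\leq y+1$. Then
\[
p_I\,p_J=\sum_{m+n=k}\tbin{y-a+1}{m}\tbin{a+k-x}{n}\,p_{[x-m,\,y+n]}.
\]
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Put $f=y-a+1$ and $g=a+k-x$. To pass to $k+1$, multiply the formula by $v_{a+k}$. The left side becomes $[k+1]_t\,p_{[a,a+k]}\,p_J$.

A nonzero term on the right has $m\leq f$, that is, $a+k\leq y+n+1$. So \eqref{eq:monkA} applies to it, and gives
\[
v_{a+k}\,p_{[x-m,y+n]}=[f-m]_t\,p_{[x-m-1,y+n]}+[g+m+1]_t\,p_{[x-m,y+n+1]}.
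\]
For $m+n=k+1$, the resulting coefficient of $p_{[x-m,y+n]}$ is
\begin{multline*}
[f-m+1]_t\tbin{f}{m-1}\tbin{g}{n}+[g+m+1]_t\tbin{f}{m}\tbin{g}{n-1}\\
=\tbin{f}{m}\tbin{g+1}{n}\,\frac{[m]_t[g+1-n]_t+[n]_t[g+1+m]_t}{[g+1]_t}.
\end{multline*}
The last fraction equals $[m+n]_t=[k+1]_t$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:layers}]
We claim that any product of elements $p_I$, indexed by nonempty intervals $I$, expands in the basis $(p_K)$ with coefficients in $\cone$. Use induction on the number of factors. If no two of the intervals overlap or are adjacent, the product is $p_K$ for their union $K$. Otherwise Proposition~\ref{prop:pieri} replaces two of the factors by a combination of single factors with coefficients in $\cone$, and the claim follows.

Now $v_1^{c_1}\cdots v_r^{c_r}=\prod_k\nu_{L_k}p_{L_k}$, and each $p_{L_k}$ is the product of the $p_I$ over the maximal intervals $I$ of $L_k$. So $B_c^\Phi/\prod_k\nu_{L_k}\in\cone$, and Lemma~\ref{lem:quotient} applies.
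\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item A natural common strengthening of our two theorems would be that, for every $\Phi$, all structure constants of $\kly_\Phi$ in the basis $(p_J)$ lie in $\cone$. This would give Theorem~\ref{th:layers} in all types. We have proved it for the products $p_{\{i\}}p_J$ in all types, and for all products in type $A$. We have not been able to prove it in general. As evidence, dividing the polynomial of Example~\ref{ex:F4} by $F_{\{2,3\}}(q)^2=\qint{2}^4$ leaves the coefficients
\[
1,\,4,\,7,\,12,\,14,\,20,\,20,\,24,\,20,\,20,\,14,\,12,\,7,\,4,\,1.
\]

\item The Coxeter element in Definition~\ref{def:main} cannot be replaced by an arbitrary element of $W$. In type $G_2$ with $\alpha_1$ short, Chevalley's formula gives
\[
\Tr(\partial_2\partial_1\partial_2\partial_1\circ\omega_1^3\omega_2)=4+6q+2q^2,
\]
which is not symmetric.

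\item Unimodality in Theorem~\ref{th:main} cannot be improved to log-concavity or to strict unimodality. Already in type $A_4$ one has $A_{(2,0,0,2)}(q)=q+q^2+2q^3+q^4+q^5$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bai24} J.~Baine. On the coefficients in the Jones--Wenzl idempotent, 2024, arXiv:2406.06333.

\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque}, 100, 1982.

\bibitem{BB05} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Cox51} H.~S.~M. Coxeter. The product of the generators of a finite group generated by reflections. \emph{Duke Math. J.}, 18:765--782, 1951.

\bibitem{Dre15} E.~Drellich. Monk's rule and Giambelli's formula for Peterson varieties of all Lie types. \emph{J. Algebraic Combin.}, 41:539--575, 2015.

\bibitem{EW14} B.~Elias and G.~Williamson. The Hodge theory of Soergel bimodules. \emph{Ann. of Math.}, 180:1089--1136, 2014.

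\bibitem{Gau24} S.~Gaudin. Remixed Eulerian numbers: beyond the connected case, 2024, arXiv:2411.03466.

\bibitem{GG22} R.~Goldin and B.~Gorbutt. A positive formula for type $A$ Peterson Schubert calculus. \emph{La Matematica}, 2022.

\bibitem{GJYZZ} T.~Gui, Y.~Jia, X.~Yu, Z.~Zhang, and Y.~Zhu. Structure constants of Peterson Schubert calculus, 2025, arXiv:2508.05457.

\bibitem{Hag98} J.~Haglund. $q$-rook polynomials and matrices over finite fields. \emph{Adv. in Appl. Math.}, 20:450--487, 1998.

\bibitem{Hor21} T.~Horiguchi. Mixed Eulerian numbers and Peterson Schubert calculus, 2021, arXiv:2104.14083.

\bibitem{KK23} E.~Katz and M.~Kutler. Matroidal mixed Eulerian numbers, 2023, arXiv:2305.19095.

\bibitem{KL79} D.~Kazhdan and G.~Lusztig. Representations of Coxeter groups and Hecke algebras. \emph{Invent. Math.}, 53:165--184, 1979.

\bibitem{KL80} D.~Kazhdan and G.~Lusztig. Schubert varieties and Poincar\'e duality. \emph{Proc. Sympos. Pure Math.}, 36:185--203, 1980.

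\bibitem{Kim20} D.~Kim. Homology class of a Deligne--Lusztig variety and its analogs. \emph{Int. Math. Res. Not. IMRN}, (4):1246--1280, 2020.

\bibitem{Kly85} A.~A. Klyachko. Orbits of a maximal torus on a flag space. \emph{Funktsional. Anal. i Prilozhen.}, 19(1):77--78, 1985.

\bibitem{Liu26} R.~Liu. Deligne--Lusztig varieties, toric orbifolds, and the $q$-Klyachko algebra, 2026, arXiv:2603.20924.

\bibitem{Lus83} G.~Lusztig. Some examples of square integrable representations of semisimple $p$-adic groups. \emph{Trans. Amer. Math. Soc.}, 277:623--653, 1983.

\bibitem{NT21} P.~Nadeau and V.~Tewari. A $q$-deformation of an algebra of Klyachko and Macdonald's reduced word formula, 2021, arXiv:2106.03828.

\bibitem{NT22} P.~Nadeau and V.~Tewari. Remixed Eulerian numbers, 2022, arXiv:2208.04128.

\bibitem{Pat22} L.~Patimo. Singular Rouquier complexes. \emph{Proc. Lond. Math. Soc.}, 125, 2022, arXiv:1908.10966.

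\bibitem{Pos09} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not. IMRN}, (6):1026--1106, 2009.

\bibitem{Sta80} R.~P. Stanley. Weyl groups, the hard Lefschetz theorem, and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods}, 1:168--184, 1980.

\end{thebibliography}

\end{document}
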